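\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\title{Infinite families of chirally cosmetic fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two slopes on the torus boundary of a 3-manifold $M$ form an \emph{exotic} cosmetic pair if their Dehn fillings are homeomorphic, although no homeomorphism of $M$ takes one slope to the other.
We determine exactly which compact, orientable, irreducible 3-manifolds with incompressible torus boundary have infinitely many exotic pairs.
For each such manifold, all but finitely many of these pairs belong to a single explicit family.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact, oriented 3-manifold bounded by a torus, and write $M(s)$ for its Dehn filling along a slope $s$.
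Two distinct slopes $s,s'$ form a \emph{cosmetic} pair if there is a homeomorphism $M(s)\to M(s')$.
The pair is \emph{purely} or \emph{chirally} cosmetic if the homeomorphism preserves or reverses orientation, respectively.
Two slopes are \emph{equivalent} if a self-homeomorphism of $M$ takes one to the other.
As in \cite{BHW}, a cosmetic pair of inequivalent slopes is called \emph{exotic}.

Purely cosmetic pairs are conjectured not to exist when $\partial M$ is incompressible; see \cite[Problem 1.81]{Kirby}.
Chirally cosmetic pairs do exist, and they can be exotic.
Mathieu \cite{Mathieu} found infinitely many exotic pairs on the exterior of the right-handed trefoil, namely $(18n+9)/(3n+1)$ and $(18n+9)/(3n+2)$ for $n\ge0$.
This raises the problem of deciding which manifolds have infinitely many exotic pairs.
We solve it as follows.
The \emph{outer piece} of $M$ is the piece of the JSJ decomposition that contains $\partial M$.

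\begin{theorem}\label{Main}
Let $M$ be a compact, orientable, irreducible 3-manifold whose boundary is an incompressible torus.
Then $M$ has infinitely many exotic pairs if and only if the following holds.
\begin{itemize}
\item[$(*)$] The outer piece is Seifert fibered, and it has an exceptional fiber $c$ of order at least $3$ such that $M\setminus\operatorname{int}N(c)$ admits an orientation-reversing self-homeomorphism.
\end{itemize}
Suppose that $(*)$ holds, and let $\tau$ be the Dehn twist of $\partial M$ along a fiber.
Then there are a slope $\sigma$ and an integer $k$ such that $\{\tau^n\sigma,\tau^{k-n}\sigma\}$ is an exotic, chirally cosmetic pair whenever $2n\ne k$.
All but finitely many exotic pairs are of this form.
\end{theorem}

Condition $(*)$ is met by many toroidal manifolds.
Let $K\subset S^3$ be a nontrivial amphicheiral knot and $m$ a meridian circle of $K$.
The exterior of $K\cup m$ has an orientation-reversing homeomorphism.
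It is the union of the exterior of $K$ and a product $(\text{pair of pants})\times S^1$, whose fiber is a longitude of $m$.
Filling $m$ along $a/b$ with $a\ge3$ therefore gives a manifold satisfying $(*)$.
Its family consists of the pairs of slopes $b/a\pm n$ on $K$, for $n\ge1$.

\begin{corollary}\label{Chiral}
A manifold $M$ as in Theorem~\ref{Main} has infinitely many chirally cosmetic pairs if and only if it admits an orientation-reversing self-homeomorphism or satisfies $(*)$.
These two cases are mutually exclusive.
\end{corollary}

When the simplicial volume $\|M\|$ is positive, allowing coverings in place of homeomorphisms adds only finitely many pairs.

\begin{corollary}\label{Cover}
Let $M$ be as in Theorem~\ref{Main}, with $\|M\|>0$.
Then there are only finitely many $(s,s')$ for which $M(s)$ is a covering space of $M(s')$ of finite degree greater than one.
\end{corollary}

Theorem~\ref{Main} was known for the two geometric classes.
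A hyperbolic $M$ has only finitely many exotic pairs, by Bleiler, Hodgson and Weeks \cite{BHW}; an effective version is due to Futer, Purcell and Schleimer \cite{FPS}.
The Seifert fibered case is due to Rong \cite{Rong}.
The closest earlier result that covers toroidal manifolds is the theorem of Ichihara \cite{Ichihara} that every $M$ with incompressible torus boundary has only finitely many \emph{purely} cosmetic pairs.
To our knowledge, the orientation-reversing case was open for toroidal manifolds.
Coverings between surgeries on torus knots and on hyperbolic knots were studied by Boyle \cite{Boyle}.

We give no bound on the finite set of remaining pairs, and that set need not be empty.
Exotic pairs on hyperbolic manifolds appear in \cite{BHW,IJ,Ren}.
For knots in $S^3$, a proof that there are no purely cosmetic pairs at all has recently been announced \cite{OpenAI}.

\section{Proof}

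From now on $M$ is as in Theorem~\ref{Main}.
Homeomorphisms are not assumed to preserve orientation.
We write $\Delta$ for the distance between slopes, and $c_s\subset M(s)$ for the core of the attached solid torus.
By the uniqueness of regular neighborhoods, $s$ and $s'$ are equivalent if some homeomorphism $M(s)\to M(s')$ takes $c_s$ to a knot isotopic to $c_{s'}$.
We will find such a homeomorphism in all cases but one.

The pieces of a JSJ decomposition are the components left after removing open product neighborhoods of its tori.
Let $\mathcal T$ be the family of JSJ tori of $M$, and $M_0$ the outer piece.
Write $Q$ for the orientable twisted interval bundle over the Klein bottle.
We count $S^3$ and $S^2\times S^1$ as lens spaces.
We use the following known facts.

\begin{enumerate}
\item[(F1)] The JSJ tori are unique up to isotopy, and each piece is hyperbolic or Seifert fibered.
Suppose that a family of incompressible tori cuts a manifold into such pieces, none of them a product $T^2\times I$, and that no Seifert fibrations of adjacent pieces match.
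Then it is the JSJ family.
A torus bundle with Anosov monodromy has one JSJ torus, the fiber.
See \cite[Chapter 1]{AFW}.
\item[(F2)] A Seifert manifold with nonempty boundary whose base orbifold has $\chi<0$ has a unique fibration up to isotopy.
The manifold $Q$ has exactly two, with different boundary slopes \cite[Chapter VI]{Jaco}.
\item[(F3)] Two Seifert fibrations of a closed orientable 3-manifold over the same underlying surface are isomorphic, unless the manifold is a lens space.
A fibration of a lens space is either over $S^2$ with at most two cone points, or over $\mathbb{RP}^2$ with at most one cone point, of order $m\ge1$, and with Euler number $\pm1/m$ \cite[Theorem 2.3]{Hatcher}.
\item[(F4)] The Heegaard torus of a lens space is unique up to isotopy \cite{Bonahon}.
\item[(F5)] Only finitely many fillings of $M$ are homeomorphic to a given closed manifold \cite[Theorem 4.1]{Martelli}.
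\end{enumerate}

When $M_0$ is Seifert fibered, $f$ denotes its fiber slope on each boundary torus, and $\tau$ the Dehn twist along $f$.
If $M=Q$, we use the fibration over the disk with two cone points of order $2$.
In all other cases the base of $M_0$ has $\chi<0$.
For $s\ne f$ the fibration extends over $M_0(s)$, and $c_s$ is a fiber of order $\Delta(s,f)$.

We next fix some invariants.
On a boundary torus of an oriented Seifert manifold, take a positively oriented basis $(d,f)$, and put $r(pd+qf)=q/p$ for $p\neq0$.
The class of $r$ in $\mathbb Q/\mathbb Z$ does not depend on the basis.
The \emph{invariant} of a fiber is the class of $r$ for its meridian, computed in the exterior of the fiber.
Its denominator is the order of the fiber.
A fiber-preserving homeomorphism multiplies these invariants, and the Euler number in the closed case, by its orientation sign.

Two fibers with the same invariant can be exchanged by an orientation-preserving, fiber-preserving homeomorphism.
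To see this, take a disk in the base that contains their images and no other cone point.
Over this disk, the exterior of the two fibers is $(\text{pair of pants})\times S^1$, and we may choose the product structure so that the two meridians have the same coordinates.
The half twist of the pair of pants then extends as required.
We call this homeomorphism a \emph{swap}.

Following a technique of Martelli \cite{Martelli} and Ichihara \cite{Ichihara}, we attach a finite set of \emph{preferred slopes} to each boundary torus of a piece other than $T^2\times I$.
For a Seifert piece these are the slopes of its one or two fibrations.
For a hyperbolic piece they are the slopes whose length on a cusp section takes one of the two smallest values.
By (F2) and Mostow--Prasad rigidity, homeomorphisms respect these sets.
For a JSJ torus $T$, let $D(T)$ be the union of the preferred slopes from its two sides.
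The \emph{width} of $T$ is the largest distance between two slopes of $D(T)$.

Let $Y$ be a Seifert piece with $\chi<0$ and nonempty boundary.
On each JSJ torus adjacent to $Y$, the other side has a preferred slope different from the fiber of $Y$.
If the ambient manifold is closed, fill $Y$ along such slopes in all possible ways, and call the average of the resulting Euler numbers the \emph{charge} of $Y$.
This is a variant of the relative Euler number of Luecke and Wu \cite{LW}.
Homeomorphisms multiply it by their orientation sign.

If $M_0$ is Seifert fibered and $s\ne f$, define $e(s)$ in the same way, filling $\partial M$ along $s$ and the other boundary tori of $M_0$ along preferred slopes of $M$.
With a suitable sign convention for Euler numbers,
\begin{equation}\label{charge}
e(s)=r(s)+\text{constant}.
\end{equation}
In particular $e$ is injective.
If $M=M_0$, then $e(s)$ is the Euler number of $M(s)$.
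If $M\ne M_0$ and the base of $M_0(s)$ has $\chi<0$, then $\mathcal T$ is the JSJ family of $M(s)$ by (F1), and $e(s)$ is the charge of $M_0(s)$.

Finally, regard the multiset $B$ of invariants of the exceptional fibers of $M_0$ as an element of the free abelian group on the symbols $[x]$, for $0\ne x\in\mathbb Q/\mathbb Z$.
Put $[0]=0$, and let a bar denote the involution $[x]\mapsto[-x]$.

We first construct the family in the theorem.
The mechanism is the one behind the examples of Mathieu and Rong.

\begin{lemma}\label{Family}
Suppose that $(*)$ holds, and let $\gamma$ be the invariant of $c$.
Then $B-\overline B=[\gamma]-[-\gamma]\neq0$, and $M$ has no orientation-reversing self-homeomorphism.
Let $\mathcal S$ be the set of slopes $s\ne f$ with $r(s)\equiv-\gamma \pmod{\mathbb Z}$.
For each $s\in\mathcal S$ there is $s'\in\mathcal S$ with $e(s')=-e(s)$.
If $s'\ne s$, then $\{s,s'\}$ is an exotic, chirally cosmetic pair.
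\end{lemma}

\begin{proof}
Put $N=M\setminus\operatorname{int}N(c)$ and $N_0=M_0\setminus\operatorname{int}N(c)$.
Then $N_0$ is the only JSJ piece of $N$ that meets $\partial N$.
By (F1) and (F2), we may assume that the orientation-reversing homeomorphism $\varphi$ of $N$ preserves $\mathcal T$, the piece $N_0$ and its fibration.
Hence $B-[\gamma]$ is fixed by the bar, which gives the formula for $B-\overline B$.
This element is nonzero because $c$ has order at least $3$.
An orientation-reversing homeomorphism of $M$ would force $B=\overline B$, so there is none.

Let $s\in\mathcal S$.
Then $M(s)$ is a filling of $N$ along two slopes with invariants $-\gamma$ and $\gamma$.
The map $\varphi$ extends to an orientation-reversing homeomorphism from $M(s)$ to another filling of $N$, whose invariants are again $\gamma$ and $-\gamma$ in some order.

Join the two components of $\partial N$ by a vertical annulus.
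Two orientation-preserving, fiber-preserving homeomorphisms of $N$ are supported near the union of this annulus and $\partial N$.
One is a half twist that exchanges the two boundary tori.
The other is the twist along the annulus, which changes $r$ by $1$ on one torus and by $-1$ on the other.
Using them, we arrange that the new slope on $\partial N(c)$ is the meridian of $c$.
We obtain an orientation-reversing homeomorphism $M(s)\to M(s')$ with $s'\in\mathcal S$.
It takes $M_0(s)$ to $M_0(s')$ and preserves fibers.
Each of these two manifolds has two exceptional fibers of order at least $3$, so its base has $\chi<0$ if it has boundary.
Therefore $e(s')=-e(s)$.

Suppose that a self-homeomorphism of $M$ takes $s$ to $s'$.
It preserves orientation and, up to isotopy, $M_0$ and its fibration.
Then $e(s)=e(s')$, and so $s=s'$.
\end{proof}

The formula for $B-\overline B$ shows that $\gamma$, and hence $\mathcal S$, does not depend on the choice of $c$.
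If $(*)$ holds, we call a pair of distinct slopes $s,s'\in\mathcal S$ with $e(s')=-e(s)$ a \emph{standard pair}.
Otherwise there are no standard pairs.
The key proposition is the following.

\begin{proposition}\label{Key}
Let $(s_i)$ and $(s'_i)$ be sequences of slopes on $\partial M$, each without repetitions, and let $h_i\colon M(s_i)\to M(s'_i)$ be homeomorphisms.
Then for some $i$ the slopes $s_i$ and $s'_i$ are equivalent or form a standard pair.
\end{proposition}

Three lemmas are needed for its proof.
The first accounts for all standard pairs.

\begin{lemma}\label{Fibered}
Suppose that $M_0$ is Seifert fibered and $s,s'\ne f$.
Suppose also that $M=M_0$, or that $\mathcal T$ is the JSJ family of both $M(s)$ and $M(s')$.
Let $h\colon M(s)\to M(s')$ be a homeomorphism that takes $M_0(s)$ to $M_0(s')$ and preserves their fibrations.
Then $s$ and $s'$ are equivalent or form a standard pair.
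\end{lemma}

\begin{proof}
Let $\varepsilon$ be the orientation sign of $h$, and let $\beta,\beta'$ be the invariants of $c_s,c_{s'}$.
If $\beta'=\varepsilon\beta$, then after a swap $h$ takes $c_s$ to $c_{s'}$, and the slopes are equivalent.

Suppose that $\beta'\ne\varepsilon\beta$.
If $\varepsilon=1$, then $B+[\beta]=B+[\beta']$, which is a contradiction.
So $\varepsilon=-1$, and
\[
\overline B+[-\beta]=B+[\beta'].
\]
Adding this equation to its image under the bar gives $[\beta]+[-\beta]=[\beta']+[-\beta']$.
Since $\beta'\ne-\beta$, we get $\beta'=\beta$ and $2\beta\ne0$.
Consequently $B-\overline B=[-\beta]-[\beta]$.
Thus $M_0$ has an exceptional fiber $c$ with invariant $-\beta$, and its order is at least $3$.

The fiber $h(c_s)$ has invariant $-\beta$, and $h(c)$ has invariant $\beta$.
After at most two swaps we have $h(c_s)=c$ and $h(c)=c_{s'}$.
Then $h$ restricts to an orientation-reversing self-homeomorphism of $M\setminus\operatorname{int}N(c)$.
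So $(*)$ holds with $\gamma=-\beta$, and $s,s'\in\mathcal S$.
As in Lemma~\ref{Family}, $e(s')=-e(s)$.
\end{proof}

The other two lemmas recover the slope $f$ from a gluing that has been twisted many times along it.
Write $x\wedge y$ for the algebraic intersection number on a torus.
Both proofs use the identity
\begin{equation}\label{Plucker}
(v\wedge w)(x\wedge y)-(v\wedge x)(w\wedge y)+(v\wedge y)(w\wedge x)=0 .
\end{equation}

\begin{lemma}\label{Twist}
Let $X$ and $Y$ be finite sets of slopes on a torus, each containing a slope other than $f$, and put $D_n=X\cup\tau^nY$.
Then the largest distance between two slopes of $D_n$ tends to infinity with $|n|$.
For large $|n|$, the slope $f$ is the unique minimizer of the function $z\mapsto\max_{w\in D_n}\Delta(z,w)$.
\end{lemma}

\begin{proof}
The value of the function at $f$ is a constant $K\ge1$ independent of $n$.
Take $x\in X$ and $y\in Y$ different from $f$, and put $w=\tau^ny$.
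Then $\Delta(x,w)\ge|n|-\Delta(x,y)$.
For $z\ne f$, the identity \eqref{Plucker} gives
\[
\Delta(x,w)\le\Delta(x,w)\Delta(z,f)\le K\bigl(\Delta(z,x)+\Delta(z,w)\bigr).
\]
So the value at $z$ is at least $(|n|-\Delta(x,y))/2K$, which exceeds $K$ for large $|n|$.
\end{proof}

\begin{lemma}\label{Anosov}
Let $\phi\in SL(2,\mathbb Z)$ have trace $t$, and suppose that $a=\Delta(f,\phi f)\geq 1$ and $|t|>2+2a^2$.
Then every slope $z$ with $\Delta(z,\phi z)=a$ lies in the $\phi$-orbit of $f$.
\end{lemma}

\begin{proof}
Put $u_j=f\wedge\phi^jz$.
Then $u_{j-1}+u_{j+1}=tu_j$.
Applying \eqref{Plucker} to $f,\phi f,\phi^jz,\phi^{j+1}z$ gives $|u_j^2-u_{j-1}u_{j+1}|=a^2$.
Choose $j$ with $|u_j|$ minimal.
Both $|u_{j-1}|$ and $|u_{j+1}|$ are at least $|u_j|$, and one of them is at least $|t||u_j|/2$.
Hence $|t|u_j^2/2\le u_j^2+a^2$.
This forces $u_j=0$, that is, $\phi^jz=f$ as slopes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Key}]
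We pass to subsequences freely.
When $M_0$ is Seifert fibered, we discard the terms equal to $f$.
Claims~\ref{Hyp}--\ref{Long} are proved for every manifold satisfying our standing hypotheses, so that they can later be applied to a submanifold of $M$.

We start with the argument of \cite{BHW}, applied to the outer piece.

\begin{claim}\label{Hyp}
If $M_0$ is hyperbolic, then $s_i$ and $s'_i$ are equivalent for large $i$.
\end{claim}

\begin{proof}
By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston}, $M_0(s_i)$ is hyperbolic for large $i$, and $c_{s_i}$ is a geodesic whose length tends to $0$.
The lengths of its other primitive closed geodesics are bounded away from $0$.
So $\mathcal T$ is the JSJ family of $M(s_i)$, and $c_{s_i}$ is the unique shortest closed geodesic among all the hyperbolic pieces.
The same holds for $s'_i$.

If $M=M_0$, Mostow rigidity gives an isometry $M(s_i)\to M(s'_i)$.
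Otherwise, by Mostow--Prasad rigidity and Waldhausen's theorem \cite{Waldhausen}, we may isotope $h_i$ to be isometric on the hyperbolic pieces away from their cusps.
In both cases $c_{s_i}$ is taken to $c_{s'_i}$.
\end{proof}

Assume from now on that $M_0$ is Seifert fibered.
We record how a filling changes under $\tau$.
Twisting along a vertical annulus shows that $M(\tau^n\sigma)$ is obtained from $M(\sigma)$ by cutting along any one of the other boundary tori of $M_0$ and regluing by $\tau^{\pm n}$.
If $\Delta(\sigma,f)=1$, the core is a regular fiber.
In that case we may instead cut along any vertical torus that contains the core.

\begin{claim}\label{Seifert}
If $M=M_0$, then for large $i$ the slopes $s_i,s'_i$ are equivalent or form a standard pair.
\end{claim}

\begin{proof}
If $M(s_i)$ is not a lens space, (F3) gives a fiber-preserving homeomorphism $M(s_i)\to M(s'_i)$, and Lemma~\ref{Fibered} applies.

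Suppose that $M(s_i)$ is a lens space and $i$ is large.
By (F3) and the injectivity of $e$, the base of $M$ is a disk with two cone points, and $\Delta(s_i,f)=\Delta(s'_i,f)=1$.
The core lies on a vertical Heegaard torus, where it has slope $f$.
The meridians of the two Heegaard solid tori are $x$ and $\tau^{n}y$, where $x,y\ne f$ are fixed and $|n|\to\infty$ with $i$.
The same description holds for $s'_i$.
By (F4), we may assume that $h_i$ takes one Heegaard torus to the other, and hence one pair of meridians to the other.
By Lemma~\ref{Twist} it takes $f$ to $f$.
So it takes core to core, up to isotopy.
\end{proof}

\begin{claim}\label{Long}
If $\Delta(s_i,f)\to\infty$ and $\Delta(s'_i,f)\to\infty$, then $s_i$ and $s'_i$ are equivalent for large $i$.
\end{claim}

\begin{proof}
The slopes of $\mathcal S$ have a fixed distance from $f$, so the pair is not standard for large $i$.
If $M=M_0$, apply Claim~\ref{Seifert}.
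Otherwise, for large $i$ the family $\mathcal T$ is the JSJ family of both fillings.
In each of them, the filled piece is the only piece with an exceptional fiber whose order exceeds all orders that occur in $M$.
By (F1) and (F2), $h_i$ is isotopic to a map as in Lemma~\ref{Fibered}.
\end{proof}

It remains to treat the case $M\ne M_0$.
Let $m$ be the number of pieces of $M$.
After passing to a subsequence, either $\Delta(s_i,f)\to\infty$, or $s_i=\tau^{n_i}\sigma$ for a fixed slope $\sigma$, with $|n_i|\to\infty$.
In the second case $M_0(\sigma)$ is a Seifert manifold with boundary.
If its base has $\chi\geq0$, then it is $Q$, $T^2\times I$ or a solid torus.
So $(s_i)$ has one of the following five types.
Each description holds for large $i$.

\begin{enumerate}
\item[(A)] $\Delta(s_i,f)\to\infty$.
Then $M(s_i)$ has $m$ pieces, and the orders of their exceptional fibers are unbounded.

\item[(B)] The base of $M_0(\sigma)$ has $\chi<0$.
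Then $\mathcal T$ is the JSJ family of $M(s_i)$, and all orders and widths are independent of $i$.
The charge of $M_0(s_i)$ tends to infinity in absolute value, by \eqref{charge}.
The other charges are independent of $i$.

\item[(C)] $M_0(\sigma)=Q$.
Let $T$ be the one JSJ torus adjacent to $M_0$.
The two fiber slopes of $M_0(s_i)$ on $T$ are $f$ and $\tau^{\pm n_i}g$, for a fixed $g\ne f$.
Neither is a fiber slope of the other side, so $\mathcal T$ is the JSJ family.
Orders are bounded.
By Lemma~\ref{Twist}, the width of $T$ tends to infinity.
The other widths are independent of $i$.

\item[(D)] $M_0(\sigma)=T^2\times I$.
Then $M_0=(\text{pair of pants})\times S^1$ and $\Delta(\sigma,f)=1$.
The core is a curve of slope $f$ on a level torus $T$ of $M_0(s_i)$.

If the two inner boundary tori of $M_0$ are glued to each other, then $M(s_i)$ is a torus bundle with monodromy $\phi_i=\tau^{\pm n_i}A$.
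Here $A$ is fixed, and $a=\Delta(f,Af)\ge1$ because the fibrations do not match across the JSJ torus.
We have $\Delta(f,\phi_if)=a$ and $\operatorname{tr}\phi_i=\operatorname{tr}A\pm an_i$, so $\phi_i$ is Anosov.

Otherwise the two JSJ tori adjacent to $M_0$ merge into $T$, and $D(T)=X\cup\tau^{\pm n_i}Y$ with $X,Y$ as in Lemma~\ref{Twist}.
No fiber slope of a neighbor of $M_0$ equals $f$, so no fibrations match across $T$, and $T$ is a JSJ torus.
Its width tends to infinity, and the other widths are independent of $i$.

In both cases $M(s_i)$ has $m-1$ pieces other than $T^2\times I$.

\item[(E)] $M_0(\sigma)$ is a solid torus.
Then the base of $M_0$ is an annulus with one cone point, and $\Delta(\sigma,f)=1$.
Let $M'$ be the closure of $M\setminus M_0$.
It satisfies our standing hypotheses and has $m-1$ pieces.
We have $M(s_i)=M'(t_i)$, where $t_i=\tau^{\pm n_i}t$ for a fixed $t\ne f$.
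The core $c_{s_i}$ is isotopic to a curve of slope $f$ on $\partial M'$.
If the outer piece of $M'$ is Seifert fibered with fiber $f'$, then $f'\ne f$, and so $\Delta(t_i,f')\to\infty$.
Whether that piece is hyperbolic or Seifert fibered, $M(s_i)$ has $m-1$ pieces.
\end{enumerate}

We may assume that $(s'_i)$ also has one of these types.

\begin{claim}
The two sequences have the same type.
\end{claim}

\begin{proof}
The number of pieces other than $T^2\times I$ separates (D) and (E) from the other types.
Types (D) and (E) cannot both occur for the same $M_0$.
The orders of the exceptional fibers separate (A) from (B) and (C), and the widths separate (B) from (C).
\end{proof}

Type (A) is settled by Claim~\ref{Long}.

\begin{claim}
In types \textup{(B)} and \textup{(C)}, for large $i$ the slopes $s_i,s'_i$ are equivalent or form a standard pair.
\end{claim}

\begin{proof}
Isotope $h_i$ to respect the JSJ decompositions.
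In type (B), the charges show that $h_i$ takes $M_0(s_i)$ to $M_0(s'_i)$.

In type (C), the widths show that $h_i$ takes $T$ to $T$.
It respects $D(T)$, so it takes $f$ to $f$ by Lemma~\ref{Twist}.
The slope $f$ is a fiber slope on the filled side of $T$ and not on the other side.
So again $h_i$ takes $M_0(s_i)$ to $M_0(s'_i)$, and it matches the slopes of the given fibrations.

In both types we can make $h_i$ fiber-preserving on this piece by (F2), and Lemma~\ref{Fibered} applies.
\end{proof}

\begin{claim}
In types \textup{(D)} and \textup{(E)}, the slopes $s_i,s'_i$ are equivalent for large $i$.
\end{claim}

\begin{proof}
Consider type (D).
If the fillings are not torus bundles, the widths show that $h_i$ can be isotoped to take $T$ to $T$.
By Lemma~\ref{Twist} it then takes $f$ to $f$, and hence core to core up to isotopy.

If the fillings are torus bundles, with monodromies $\phi_i$ and $\phi'_i$, isotope $h_i$ to take fiber to fiber.
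The induced map $g$ of the fiber conjugates $\phi_i$ to $(\phi'_i)^{\pm1}$.
So $z=g(f)$ satisfies $\Delta(z,\phi'_iz)=a$.
By Lemma~\ref{Anosov}, $z$ lies in the $\phi'_i$-orbit of $f$.
Curves in the fiber whose slopes lie in one orbit are isotopic in the bundle.
So $h_i$ again takes core to core up to isotopy.

Consider type (E).
We have $M'(t_i)\cong M'(t'_i)$.
By Claim~\ref{Hyp} or Claim~\ref{Long} applied to $M'$, for large $i$ there is a self-homeomorphism $g_i$ of $M'$ with $g_i(t_i)=t'_i$.
Let $X$ be the set of preferred slopes of the outer piece of $M'$ on $\partial M'$.
It contains a slope other than $f$, and $g_i$ takes $X\cup\{t_i\}$ to $X\cup\{t'_i\}$.
By Lemma~\ref{Twist}, $g_i(f)=f$.
Extend $g_i$ over the attached solid tori.
The resulting homeomorphism $M(s_i)\to M(s'_i)$ preserves the curve of slope $f$ on $\partial M'$ up to isotopy.
This curve is isotopic to the core in each filling.
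\end{proof}

This completes the proof of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Suppose that infinitely many exotic pairs are not standard.
By (F5), each slope belongs to only finitely many cosmetic pairs.
So we can choose infinitely many such pairs with no slope in common, contrary to Proposition~\ref{Key}.
Thus all but finitely many exotic pairs are standard.
In particular, there are only finitely many exotic pairs if $(*)$ fails.

Suppose that $(*)$ holds, and choose $\sigma\in\mathcal S$.
Then $\mathcal S=\{\tau^n\sigma : n\in\mathbb Z\}$.
With the appropriate direction of $\tau$, equation \eqref{charge} gives $e(\tau^n\sigma)=e(\sigma)+n$.
By Lemma~\ref{Family}, $k=-2e(\sigma)$ is an integer.
The standard pairs are exactly the pairs $\{\tau^n\sigma,\tau^{k-n}\sigma\}$ with $2n\ne k$, and by the same lemma they are exotic and chirally cosmetic.
\end{proof}

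\begin{proof}[Proof of Corollary~\ref{Chiral}]
An orientation-reversing homeomorphism of $M$ acts on $H_1(\partial M)$ with determinant $-1$, so it fixes at most two slopes.
It therefore gives infinitely many chirally cosmetic pairs.
So does $(*)$, and the two cases are exclusive by Lemma~\ref{Family}.

Conversely, suppose that $M$ has no orientation-reversing self-homeomorphism.
Then every pair of distinct equivalent slopes is purely cosmetic.
There are only finitely many purely cosmetic pairs \cite[Theorem 1.1]{Ichihara}.
So if there are infinitely many chirally cosmetic pairs, infinitely many of them are exotic, and $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cover}]
Simplicial volume is multiplicative under finite coverings and does not increase under Dehn filling.
It is proportional to the total volume of the hyperbolic JSJ pieces \cite{Thurston,Soma}.

Let $(s_i)$ be a sequence of slopes without repetitions.
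The descriptions of $M(s_i)$ in the proof of Proposition~\ref{Key} did not use the maps $h_i$.
They show that, along a subsequence, the hyperbolic pieces of $M(s_i)$ are those of $M$, except that one of them may be filled along a sequence of distinct slopes.
By the hyperbolic Dehn surgery theorem, $\|M(s_i)\|\to\|M\|$ along that subsequence.
Hence $\|M(s)\|>\|M\|/2$ for all $s$ outside a finite set $E$.

Suppose that $M(s)$ covers $M(s')$ with degree $d\ge2$.
Then $d\,\|M(s')\|=\|M(s)\|\le\|M\|$, so $s'\in E$.
If $\|M(s')\|=0$, then $s\in E$ as well.
Otherwise $d$ is bounded, and $M(s')$ has only finitely many coverings of bounded degree.
By (F5), this leaves only finitely many possibilities for $s$.
\end{proof}

\begin{thebibliography}{BHW99}

\bibitem[AFW15]{AFW}
M.~Aschenbrenner, S.~Friedl, and H.~Wilton, \emph{3-manifold groups}, EMS Series of Lectures in Mathematics, European Mathematical Society, 2015.

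\bibitem[BHW99]{BHW}
S.~A. Bleiler, C.~D. Hodgson, and J.~R. Weeks, \emph{Cosmetic surgery on knots}, Proceedings of the Kirbyfest, Geom. Topol. Monogr. \textbf{2} (1999), 23--34.

\bibitem[Bon83]{Bonahon}
F.~Bonahon, \emph{Diff\'eotopies des espaces lenticulaires}, Topology \textbf{22} (1983), 305--314.

\bibitem[Boy18]{Boyle}
K.~Boyle, \emph{On the virtual cosmetic surgery conjecture}, New York J. Math. \textbf{24} (2018).

\bibitem[FPS22]{FPS}
D.~Futer, J.~S. Purcell, and S.~Schleimer, \emph{Effective bilipschitz bounds on drilling and filling}, Geom. Topol. \textbf{26} (2022), 1077--1188.

\bibitem[Hat]{Hatcher}
A.~Hatcher, \emph{Notes on basic 3-manifold topology}, lecture notes.

\bibitem[Ich25]{Ichihara}
K.~Ichihara, \emph{Finiteness of purely cosmetic fillings}, arXiv preprint, 2025.

\bibitem[IJ18]{IJ}
K.~Ichihara and I.~D. Jong, \emph{Cosmetic banding on knots and links}, with an appendix by H.~Masai, Osaka J. Math. \textbf{55} (2018), 731--745.

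\bibitem[Jac80]{Jaco}
W.~Jaco, \emph{Lectures on three-manifold topology}, CBMS Reg. Conf. Ser. Math., vol.~43, Amer. Math. Soc., 1980.

\bibitem[Kir97]{Kirby}
R.~Kirby (ed.), \emph{Problems in low-dimensional topology}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.2, 1997, pp.~35--473.

\bibitem[LW97]{LW}
J.~Luecke and Y.-Q. Wu, \emph{Relative Euler number and finite covers of graph manifolds}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math., vol.~2.1, 1997, pp.~80--103.

\bibitem[Mar05]{Martelli}
B.~Martelli, \emph{Links, two-handles, and four-manifolds}, Int. Math. Res. Not. (2005), no.~58, 3595--3623.

\bibitem[Mat92]{Mathieu}
Y.~Mathieu, \emph{Closed 3-manifolds unchanged by Dehn surgery}, J. Knot Theory Ramifications \textbf{1} (1992), 279--296.

\bibitem[Ope26]{OpenAI}
OpenAI, \emph{Purely cosmetic surgery on knots in the three-sphere}, preprint, 2026, github.com/openai/math.

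\bibitem[Ren26]{Ren}
Q.~Ren, \emph{Families of cosmetic surgeries}, preprint, 2026, arXiv:2604.02672.

\bibitem[Ron93]{Rong}
Y.~Rong, \emph{Some knots not determined by their complements}, Quantum topology, World Scientific, 1993, pp.~339--353.

\bibitem[Som81]{Soma}
T.~Soma, \emph{The Gromov invariant of links}, Invent. Math. \textbf{64} (1981), 445--454.

\bibitem[Thu79]{Thurston}
W.~P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Wal68]{Waldhausen}
F.~Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large}, Ann. of Math. (2) \textbf{87} (1968), 56--88.

\end{thebibliography}

\end{document}
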